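\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ht}{\widetilde{H}^s}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\wt}{x_{n+1}^{1-2s}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The optimal modulus in the fractional Calder\'on problem]{On the Optimal Modulus of Continuity in the Fractional Calder\'on Problem}
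\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponent of logarithmic stability in the fractional Calder\'on problem. For real potentials with an a priori bound in $W^{\delta,p}$, the optimal modulus of continuity in $L^p$ is comparable to $|\log t|^{-\delta}$. This holds for all $n\geq2$, $s\in(0,1)$, $\delta>0$ and $\frac n{2s}\le p<\infty$, in arbitrary Lipschitz geometries. It persists in the presence of a known $L^p$ background potential which is of class $W^{\delta,p}$ near one point. For arbitrary $L^p$ backgrounds and bounded measurable metrics we obtain the lower bound $|\log t|^{-2\delta}$, improving the exponents $\delta(2+\frac1n)$ and $\delta(2+\frac5n)$ of Baers, Covi and R\"uland. Finally, we construct a continuous background potential for which the lower bound $|\log t|^{-\delta}$ fails.
\end{abstract}

\maketitle

\section{Introduction}

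This article is concerned with the exact degree of ill-posedness of the fractional Calder\'on problem. We fix
\[
n\ge2,\qquad s\in(0,1),\qquad \frac n{2s}\le p<\infty,\qquad \delta>0.
\]
Let $\Omega\subset\R^n$ be a bounded open Lipschitz set, let $\Omega'\subset\Omega$ be compact with non-empty interior, and let $W\subset\Omega_e:=\R^n\setminus\overline\Omega$ be a non-empty open Lipschitz set. By a \emph{metric} we mean a symmetric, uniformly elliptic $a\in L^\infty(\R^n,\R^{n\times n})$. For a real potential $q\in L^p(\Omega)$ consider the problem
\begin{equation}\label{eq:main}
\begin{cases}
((-\nabla\cdot a\nabla)^s+q)u=0&\text{in }\Omega,\\
u=f&\text{in }\Omega_e,
\end{cases}
\end{equation}
and its Dirichlet-to-Neumann map
\[
\Lambda_q:\Ht(W)\to H^{-s}(W),\qquad f\mapsto(-\nabla\cdot a\nabla)^su|_W .
\]
Precise definitions are given in Section \ref{sec:prelim}. We write $\|\cdot\|_*$ for the operator norm between these two spaces. The metric is known, and $a=I$ corresponds to the fractional Laplacian.

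The task is to recover $q$ from $\Lambda_q$, given that $q$ lies in a class $K$ of perturbations of a known background $\bar q\in L^p(\Omega)$. We make two standing assumptions.
\begin{itemize}
\item[(K)] $K$ is closed in $L^p(\Omega)$, and $K-\bar q$ is a bounded subset of $W^{\delta,p}(\Omega)$ which, for some $r_0>0$, contains
\[
K_0:=\{h\in W_0^{\delta,p}(\Omega'):\ \|h\|_{W^{\delta,p}(\R^n)}\le r_0\}.
\]
\item[(Aq)] For no $q\in K$ is zero a Dirichlet eigenvalue of \eqref{eq:main}.
\end{itemize}
The model cases are $K=\bar q+K_0$, as in \cite{BCR24}, and a closed ball of $W^{\delta,p}(\Omega)$, as in \cite{RS20}. The optimal modulus of continuity on $K$ is
\[
\omega(t):=\sup\big\{\|q_1-q_2\|_{L^p(\Omega)}:\ q_1,q_2\in K,\ \|\Lambda_{q_1}-\Lambda_{q_2}\|_*\le t\big\}.
\]
All estimates for $\omega$ refer to small $t>0$.

\subsection{The main results}

For $a=I$, smooth $\Omega$ and potentials bounded in $W^{\delta,\frac n{2s}}(\Omega)$, R\"uland and Salo \cite{RS20} proved $\omega(t)\lesssim|\log t|^{-\sigma}$ with an unspecified $\sigma>0$. In the other direction, Baers, Covi and R\"uland \cite[Theorems 1.1 and 1.2]{BCR24} proved
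\begin{equation}\label{eq:BCR}
\omega(t)\gtrsim|\log t|^{-\delta(2+\frac1n)}\quad\text{for }a=I,\ p=\tfrac n{2s},\qquad
\omega(t)\gtrsim|\log t|^{-\delta(2+\frac5n)}\quad\text{for general }a.
\end{equation}
For $p=\frac n{2s}$ they require a support or a smallness condition on $\bar q$.

\subsubsection{The optimal modulus for the constant background metric}

Our main result identifies the exponent.

\begin{theorem}\label{thm:main}
Let $a=I$ and let $K$ satisfy (K) and (Aq). Assume that $\bar q|_B\in W^{\delta,p}(B)$ for some ball $B\subset\Omega'$. Then there are $c,C,t_0>0$ such that
\[
c|\log t|^{-\delta}\le\omega(t)\le C|\log t|^{-\delta}\qquad\text{for }0<t<t_0 .
\]
\end{theorem}

The assumption on $\bar q$ is automatic when $K$ is bounded in $W^{\delta,p}(\Omega)$. Theorem \ref{thm:main} is the combination of the next two results, each of which holds in greater generality.

\begin{theorem}\label{thm:instab}
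Let $a$ be a metric and let $K$ satisfy (K) and (Aq). Assume that, on some ball $B\subset\Omega'$, the metric is real analytic and $\bar q|_B\in W^{\delta,p}(B)$. Then there is $c>0$ such that for all small $\varepsilon>0$ one can find $q_1,q_2\in K$ with
\[
\|q_1-q_2\|_{L^p(\Omega)}\ge\varepsilon,\qquad\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\le\exp\big(-c\varepsilon^{-\frac1\delta}\big).
\]
Consequently, $\omega(t)\gtrsim|\log t|^{-\delta}$.
\end{theorem}

The proof does not use entropy. We take a perturbation with $N$-fold rotational symmetry and turn it through an angle $\tau$. The Dirichlet-to-Neumann map is then $\frac{2\pi}N$-periodic in $\tau$. A change of variables inside $B$ shows that it is also bounded and holomorphic in a disc whose radius does not depend on $N$. These two properties force it to be constant up to $O(e^{-cN})$. No symmetry of $\Omega$, $W$, $a$ or $\bar q$ is needed.

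\begin{theorem}\label{thm:stab}
Let $a=I$, let $\bar q\in L^p(\Omega)$ be arbitrary and let $K$ satisfy (K) and (Aq). Then there is $C>0$ such that for all distinct $q_1,q_2\in K$
\begin{equation}\label{eq:stab}
\|q_1-q_2\|_{L^p(\Omega)}\le\exp\bigg(C\Big(\frac{\|q_1-q_2\|_{W^{\delta,p}(\Omega)}}{\|q_1-q_2\|_{L^p(\Omega)}}\Big)^{\frac1\delta}\bigg)\|\Lambda_{q_1}-\Lambda_{q_2}\|_* .
\end{equation}
Consequently, $\omega(t)\lesssim|\log t|^{-\delta}$.
\end{theorem}

Here the potentials may differ up to $\partial\Omega$. We follow the scheme of \cite{RS20}, which passes from unique continuation to Runge approximation and then to stability, but we avoid any loss in the exponent at each step. The starting point is a H\"older estimate for single Fourier modes with constant $e^{C|\xi|}$ (Proposition \ref{prop:ucp}).

\subsubsection{Rough metrics and rough background potentials}

Without any local regularity we still improve both bounds in \eqref{eq:BCR}, and we remove the support and smallness conditions.

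\begin{theorem}\label{thm:rough}
Let $a$ be any metric, let $\bar q\in L^p(\Omega)$ be arbitrary and let $K$ satisfy (K) and (Aq). Then there is $c>0$ such that for all small $\varepsilon>0$ one can find $q_1,q_2\in K$ with
\[
\|q_1-q_2\|_{L^p(\Omega)}\ge\varepsilon,\qquad\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\le\exp\big(-c\varepsilon^{-\frac1{2\delta}}\big).
\]
Consequently, $\omega(t)\gtrsim|\log t|^{-2\delta}$.
\end{theorem}

The gain has two sources. We adapt the optimal compression estimate of Hauck, Ma and Peterseim \cite{HMP26} to the Caffarelli--Silvestre extension. Inserted into the entropy argument of \cite{KRS21,BCR24}, this would give the exponent $\delta(2+\frac1n)$ for all metrics. We reach $2\delta$ by using the Borsuk--Ulam theorem in place of that argument.

It is natural to ask whether Theorem \ref{thm:main} holds for every $\bar q$. It does not.

\begin{theorem}\label{thm:counter}
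Let $a=I$ and $\delta>\frac np$. There are $\bar q\in C_c(\Omega)$ and $r_0>0$ such that $K=\bar q+K_0$ satisfies (Aq) and
\[
\liminf_{t\to0}\,|\log t|^{\delta}\,\omega(t)=0 .
\]
\end{theorem}

Thus a known rough background can improve stability. Its oscillations shift high frequencies of $q_1-q_2$ into the range that the data resolve. The same principle underlies structured illumination microscopy \cite{G00}.

For $a=I$ and arbitrary $\bar q$, our results give $|\log t|^{-2\delta}\lesssim\omega(t)\lesssim|\log t|^{-\delta}$. We do not know whether a rough background can improve $|\log t|^{-\delta}$ by a power of $|\log t|$. In particular, we do not claim that the exponent in Theorem \ref{thm:rough} is optimal.

\subsubsection{The fractional conductivity equation and single measurements}

Let $\gamma\in C^\infty(\R^n)$ be positive with $\gamma^{1/2}-1\in C_c^\infty(\Omega)$. The fractional conductivity operator is obtained by multiplying the kernel of the quadratic form of $\Ds$ by $\gamma(x)^{1/2}\gamma(y)^{1/2}$. Denote by $\Lambda_{\gamma,q}$ the Dirichlet-to-Neumann map of this operator with potential $q$, as in \cite[Theorem 1.3]{BCR24}.

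\begin{corollary}\label{cor}
(i) Theorems \ref{thm:main}, \ref{thm:stab} and \ref{thm:rough} hold for $\Lambda_{\gamma,q}$, with (Aq) imposed on the conductivity equation.

(ii) The lower bounds for $\omega$ in Theorems \ref{thm:instab} and \ref{thm:rough} and in (i) remain valid if the data are measured in $H^{-s}(W)$ for one fixed $f\in\Ht(W)$.
\end{corollary}

\subsection{Relation to the literature}

Uniqueness for the fractional Calder\'on problem is due to Ghosh, Salo and Uhlmann \cite{GSU20}. Besides \cite{RS20}, stability has been studied for a single measurement \cite{R21}, for conductivities \cite{CRTZ22} and for metrics \cite{BR26}. Exponential instability was first shown in a symmetric geometry in \cite{RS18}. That paper and \cite{BCR24} rest on the entropy method of Mandache \cite{M01}, which was developed further in \cite{DCR03,KRS21}. For the classical Calder\'on problem, \cite{M01} also contains explicit \emph{complex} potentials with angular dependence $e^{iN\theta}$. These inspired our choice of perturbation. Their analysis uses that angular frequencies are shifted in one direction only, which fails for real potentials. Complexifying a flow, as we do instead, is a familiar device in the theory of resonances \cite{H86}.

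Lower bounds which decay exponentially in a ratio of norms, as in \eqref{eq:stab}, were studied for truncated Hilbert and Riesz transforms in \cite{APS16,R17}. Analytic continuation was applied to quantitative unique continuation for nonlocal operators in \cite{GFR20}. For the improved stability of low Fourier modes in classical inverse problems see \cite{LTS26}.

The determinant comparison in Section \ref{sec:rough} goes back to Li and Wang \cite{LW00}. It was used in \cite{HMP26} to bound Kolmogorov widths for uniformly elliptic equations, and that bound was applied to the entropy of classical Calder\'on data in \cite{SJ26}. The reduction to a linear comparison operator is taken from \cite{KRS21,BCR24}. The Borsuk--Ulam theorem is a standard tool for lower bounds on nonlinear widths \cite{DHM89}.

\subsection{Outline of the article}

Section \ref{sec:prelim} fixes the functional setting. Theorems \ref{thm:instab} and \ref{thm:stab}, and with them Theorem \ref{thm:main}, are proved in Sections \ref{sec:instab} and \ref{sec:stab}. Rough coefficients are treated in Section \ref{sec:rough}, and Section \ref{sec:counter} contains the construction for Theorem \ref{thm:counter}. Corollary \ref{cor} is derived in Section \ref{sec:cor}.

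\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev spaces and frequency projections}

For open $U$, the space $\Ht(U)$ is the closure of $C_c^\infty(U)$ in $H^s(\R^n)$, and $H^{-s}(U)$ is its dual. We write $W^{\delta,p}$ for the Sobolev--Slobodeckij spaces, and $W_0^{\delta,p}(\Omega')$ for the closure of $C_c^\infty(\operatorname{int}\Omega')$ in $W^{\delta,p}(\R^n)$. Primes on exponents denote H\"older conjugates. We set
\[
r:=2p'\in\Big(2,\frac{2n}{n-2s}\Big],\qquad\text{so that}\qquad\frac1p+\frac2r=1 .
\]
Then $H^s(\R^n)\subset L^r(\R^n)$ and $L^{r'}(\R^n)\subset H^{-s}(\R^n)$, and multiplication by an $L^p$ function maps $L^r$ to $L^{r'}$.

Fix a radial $\psi_0\in C_c^\infty(B_2;[0,1])$ which equals one on $B_1$. Put $P_N:=\psi_0(D/N)$ and $Q_N:=1-P_N$. These operators are bounded on every $L^m(\R^n)$, uniformly in $N$. On $\R^n$ we use the standard inequalities
\begin{align}
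\|Q_Nh\|_{L^p}&\le CN^{-\delta}\|h\|_{W^{\delta,p}},\label{eq:jackson}\\
\|h\|_{W^{\delta,p}}&\le C\|h\|_{L^p}^{1-\delta/m}\|h\|_{W^{m,p}}^{\delta/m},\qquad\delta<m\in\N.\label{eq:interp}
\end{align}

\subsection{The direct problem}

We define the operator in \eqref{eq:main} by its extension \cite{CS07,ST10}. Let $\cH$ be the completion of $C_c^\infty(\overline{\R^{n+1}_+})$ in the norm given by $\|U\|_\cH^2=\int\wt|\nabla U|^2$. Traces on $\{x_{n+1}=0\}$ are denoted by lower case letters. The trace map is bounded from $\cH$ to $\dot H^s(\R^n)\cap L^{\frac{2n}{n-2s}}(\R^n)$, and there is a bounded linear extension $H^s(\R^n)\ni f\mapsto f^\sharp\in\cH$. Let $\cH_\Omega$ be the closed subspace of functions with trace in $\Ht(\Omega)$. With $\tilde a:=\operatorname{diag}(a,1)$ and the usual constant $c_s>0$, put
\[
\cB_q(U,V):=c_s\int_{\R^{n+1}_+}\wt\,\tilde a\nabla U\cdot\nabla V+\int_\Omega quv .
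\]
The last term is a compact form. So if zero is not a Dirichlet eigenvalue, then $\cB_q$ induces an isomorphism $\cH_\Omega\to\cH_\Omega^*$. For $f\in\Ht(W)$ there is then a unique $U_{q,f}\in f^\sharp+\cH_\Omega$ with $\cB_q(U_{q,f},V)=0$ for all $V\in\cH_\Omega$. Its trace $u_{q,f}$ is the solution of \eqref{eq:main}, and
\begin{equation}\label{eq:DN}
\langle\Lambda_qf,g\rangle=\cB_q(U_{q,f},V)\qquad\text{for any }V\in g^\sharp+\cH_\Omega .
\end{equation}
The symmetry of $\cB_q$ shows that $\Lambda_q$ is symmetric and gives Alessandrini's identity
\begin{equation}\label{eq:aless}
\langle(\Lambda_{q_1}-\Lambda_{q_2})f_1,f_2\rangle=\int_\Omega(q_1-q_2)\,u_{q_1,f_1}u_{q_2,f_2}.
\end{equation}

Let $G_q:H^{-s}(\Omega)\to\Ht(\Omega)$ be the solution operator for an interior source and zero exterior data. It is symmetric as well. By Rellich's theorem, $K$ is compact in $L^p(\Omega)$. Since $q\mapsto\cB_q$ is continuous, (Aq) yields
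\begin{equation}\label{eq:unif}
\|G_qF\|_{H^s}\le C\|F\|_{L^{r'}(\Omega)},\qquad\|U_{q,f}\|_\cH+\|u_{q,f}\|_{L^r(\Omega)}\le C\|f\|_{H^s},
\end{equation}
uniformly for $q\in K$.

\subsection{Additional notation}

Potentials are always real. Other functions may be complex, and all forms and pairings are extended bilinearly. The \emph{spectrum} of a function is the support of its Fourier transform. The positive constants $c,C$, and those implicit in $\lesssim$, may depend on the fixed data and may change from line to line. We write $O(N^{-\infty})$ for a quantity which is $O(N^{-m})$ for every $m$.

\section{Instability with the optimal exponent}\label{sec:instab}

We first record that a holomorphic function with a short period is almost constant.

\begin{lemma}\label{lem:periodic}
Let $F$ be a holomorphic map from $\{|\tau|<2\sigma\}$ to a Banach space, with $\|F\|\le A$. Let $N>2\pi/\sigma$, and suppose that $F(\tau+\frac{2\pi}N)=F(\tau)$ for all real $\tau$ near zero. Then
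\[
\|F(0)-F(\tfrac\pi N)\|\le8Ae^{-\sigma N}.
\]
\end{lemma}

\begin{proof}
By the identity theorem, the periodicity holds whenever both points lie in the disc. For $m\neq0$ we may therefore move the path of integration in
\[
F_m:=\frac N{2\pi}\int_0^{2\pi/N}F(\tau)e^{-imN\tau}\,d\tau
\]
to $\operatorname{Im}\tau=-\sigma\sgn m$, since the two vertical sides cancel. This gives $\|F_m\|\le Ae^{-\sigma|m|N}$. Now sum the Fourier series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:instab}]
\emph{Step 1: The potentials.}
We may assume that $B=B_{4\rho}$ is centred at the origin. Choose $\chi\in C_c^\infty(B)$ equal to one on $B_{3\rho}$. Polynomials are dense in $W^{\delta,p}(B)$, so there is a real polynomial $P$ with $\|\chi(P-\bar q)\|_{W^{\delta,p}}\le r_0/2$. The potential
\[
q_*:=\bar q+\chi(P-\bar q)
\]
belongs to $K$ and coincides with $P$ on $B_{3\rho}$.

Let $\theta$ be the polar angle in the $(x_1,x_2)$-plane, and let $R_\tau$ be the rotation of $\R^n$ through the angle $\tau$ in this plane. Fix a real, non-zero function $\beta\in C_c^\infty(B_\rho\setminus\{x_1=x_2=0\})$ which is invariant under all $R_\tau$. For $N\in\N$ and $\tau\in\R$ put
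\[
h:=\kappa N^{-\delta}\beta\cos(N\theta),\qquad q^\tau:=q_*+h\circ R_{-\tau},\qquad F(\tau):=\Lambda_{q^\tau}.
\]
By \eqref{eq:interp} we can fix $\kappa>0$, independently of $N$ and $\tau$, such that $\|h\circ R_{-\tau}\|_{W^{\delta,p}}\le r_0/2$. Then $q^\tau\in K$. The function $F$ has period $2\pi/N$, and
\begin{equation}\label{eq:sep}
\|q^0-q^{\pi/N}\|_{L^p}=2\|h\|_{L^p}=c_1N^{-\delta}
\end{equation}
with $c_1>0$ independent of $N$.

\emph{Step 2: A change of variables.}
Let $\psi\in C_c^\infty(\R^{n+1})$ be radial, equal to one for $|X|\le\rho$ and supported in $\{|X|<2\rho\}$. For $X=(x,x_{n+1})$ and $\tau\in\R$ define
\[
\Phi_\tau(X):=(R_{\tau\psi(X)}x,\,x_{n+1}).
\]
This is the flow of the divergence free vector field $\psi\,(x_1\partial_2-x_2\partial_1)$. It preserves volume, $|x|$ and $x_{n+1}$, and it is the identity for $|X|\ge2\rho$. Its restriction $\varphi_\tau$ to $\{x_{n+1}=0\}$ also preserves volume, and it equals $R_\tau$ on $B_\rho$. Hence
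\[
q^\tau\circ\varphi_\tau=q_*\circ\varphi_\tau+h .
\]
Changing variables, we find that $\cB^\tau(U,V):=\cB_{q^\tau}(U\circ\Phi_{-\tau},V\circ\Phi_{-\tau})$ is given by
\begin{equation}\label{eq:Btau}
\begin{gathered}
\cB^\tau(U,V)=c_s\int_{\R^{n+1}_+}\wt A_\tau\nabla U\cdot\nabla V+\int_\Omega(q_*\circ\varphi_\tau+h)uv,\\
A_\tau:=(D\Phi_\tau)^{-1}(\tilde a\circ\Phi_\tau)(D\Phi_\tau)^{-T}.
\end{gathered}
\end{equation}
Composition with $\Phi_\tau$ is an automorphism of $\cH$ which does not change traces outside $B_{2\rho}$. It therefore preserves each of the affine spaces $f^\sharp+\cH_\Omega$. By \eqref{eq:DN},
\begin{equation}\label{eq:Ftau}
\langle F(\tau)f,g\rangle=\cB^\tau(U,g^\sharp),\quad\text{where }U\in f^\sharp+\cH_\Omega\text{ and }\cB^\tau(U,\cdot)|_{\cH_\Omega}=0 .
\end{equation}

\emph{Step 3: Complex angles.}
In \eqref{eq:Btau} the oscillating function $h$ is no longer rotated, and the coefficients $A_\tau$ and $q_*\circ\varphi_\tau$ do not depend on $N$. For $|X|\ge2\rho$ they do not depend on $\tau$ either. Both $a$ and $q_*$ extend holomorphically to a complex neighbourhood of $\overline{B_{2\rho}}$, while $\Phi_\tau$ and $D\Phi_\tau$ are entire in $\tau$. Thus $A_\tau-\tilde a$ and $q_*\circ\varphi_\tau-q_*$ extend to holomorphic $L^\infty$-valued functions of $\tau$ near zero, which vanish at $\tau=0$. It follows that $\cB^\tau$ extends to a holomorphic family of bounded forms on $\cH$, with
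\[
\|\cB^\tau-\cB_{q_*}\|\le C(|\tau|+N^{-\delta}).
\]
The form $\cB_{q_*}$ is invertible on $\cH_\Omega$. By a Neumann series, there are $\sigma>0$ and $N_0$ such that $\cB^\tau$ is invertible on $\cH_\Omega$, with uniformly bounded inverse, for $|\tau|<2\sigma$ and $N\ge N_0$. Formula \eqref{eq:Ftau} then extends $F$ holomorphically to this disc, with a bound independent of $N$. For large $N$, Lemma \ref{lem:periodic} gives
\[
\|\Lambda_{q^0}-\Lambda_{q^{\pi/N}}\|_*\le Ce^{-\sigma N}.
\]
In view of \eqref{eq:sep}, it remains to take the largest $N$ with $c_1N^{-\delta}\ge\varepsilon$.
\end{proof}

\section{Stability with the optimal exponent}\label{sec:stab}

Throughout this section $a=I$.

\subsection{Unique continuation for Fourier modes}

\begin{proposition}\label{prop:ucp}
There are $C>0$ and $\vartheta\in(0,1)$, depending only on $n,s,\Omega,W$, such that for all $w\in\Ht(\Omega)$ and $\xi\in\R^n$
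\begin{equation}\label{eq:ucp}
|\hat w(\xi)|\le Ce^{C|\xi|}\,\|\Ds w\|_{H^{-s}(W)}^{\vartheta}\,\|w\|_{H^s}^{1-\vartheta}.
\end{equation}
Moreover, for all $N\ge1$,
\begin{equation}\label{eq:low}
\|P_Nw\|_{L^2}\le e^{CN}\|\Ds w\|_{H^{-s}(W)}+e^{-N}\|w\|_{H^s}.
\end{equation}
\end{proposition}

We use the two-constants theorem in the following form. Let $D\subset\C$ be a domain, $J\subset D$ a non-degenerate closed segment and $J'\subset D$ a compact set. Then there is $\vartheta\in(0,1)$ such that $\sup_{J'}|g|\le(\sup_J|g|)^\vartheta(\sup_D|g|)^{1-\vartheta}$ for every bounded holomorphic $g$ on $D$.

\begin{proof}
Normalize $\|w\|_{H^s}=1$ and put $\eta:=\|\Ds w\|_{H^{-s}(W)}\le1$. The exponent $\vartheta$ will be decreased finitely many times.

\emph{Step 1: Negative powers of the distance.}
We may assume that $0\in W$. Let $\nu:=\frac n2+s$. Choose $\rho>0$ so small that $[-3\rho,3\rho]^n\subset W$, and that $\operatorname{Re}\sum_i(x_i-y_i)^2\ge c>0$ whenever $y\in\Omega$ and $x\in\C^n$ satisfies $\max_i|x_i|<3\rho$. On this polydisc
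\[
V(x):=\int_\Omega w(y)\Big(\sum_i(x_i-y_i)^2\Big)^{-\nu}dy
\]
is holomorphic and bounded by $C$. At real points it is a fixed non-zero multiple of $\Ds w$. Let $\chi\in C_c^\infty((-3\rho,3\rho)^n)$ equal one on $[-2\rho,2\rho]^n$. Then $\|\chi V\|_{H^{-s}}\le C\eta$ and $\|\chi V\|_{H^{2n}}\le C$. Interpolation and the Sobolev embedding give $|V|\le C\eta^\vartheta$ on $[-2\rho,2\rho]^n$. Applying the two-constants theorem in one variable after another, we get a bound of the same form on the complex polydisc of radius $2\rho$. By Cauchy's estimates,
\[
|\Delta^jV(x)|\le Cn^j(2j)!\,\rho^{-2j}\eta^\vartheta\qquad\text{for }x\in\R^n,\ |x|\le\rho,\ j\ge0 .
\]
On the other hand, $\Delta^j|x|^{-2\nu}=c_j|x|^{-2\nu-2j}$ for $x\neq0$, where
\[
c_j=\prod_{i=0}^{j-1}(n+2s+2i)(2+2s+2i)\ge(2j)!\,.
\]
Therefore
\begin{equation}\label{eq:neg}
\Big|\int_\Omega w(y)|x-y|^{-2\nu-2j}dy\Big|\le C^{j+1}\eta^\vartheta\qquad\text{for }|x|\le\rho,\ j\ge0.
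\end{equation}

\emph{Step 2: Positive powers of the distance.}
For real $|x|\le\rho$ and $y\in\Omega$, the number $d:=|x-y|^2$ lies in a fixed interval $[d_0,d_1]\subset(0,\infty)$. The function
\[
S_x(z):=\int_\Omega w(y)\frac{d^{1-\nu}}{d-z}\,dy
\]
is holomorphic on the connected set $\C\setminus[d_0,d_1]$, and $|S_x(z)|\le C/\dist(z,[d_0,d_1])$. Its Taylor coefficients at zero are the integrals in \eqref{eq:neg}. Thus $|S_x|\le C\eta^\vartheta$ on a fixed disc around zero. Fix a contour $\Gamma\subset\{\operatorname{Re}z>0\}$ which winds once around $[d_0,d_1]$. The two-constants theorem, applied in the complement of a thin neighbourhood of $[d_0,d_1]$, gives $|S_x|\le C\eta^\vartheta$ on $\Gamma$, uniformly in $x$. By Cauchy's formula, for $k\ge0$,
\[
p_k(x):=\int_\Omega w(y)(|x|^2-d)^k\,dy=-\frac1{2\pi i}\int_\Gamma(|x|^2-z)^kz^{\nu-1}S_x(z)\,dz .
\]
Hence $|p_k(x)|\le C^{k+1}\eta^\vartheta$ for $|x|\le\rho$, with $C$ and $\vartheta$ independent of $k$.

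\emph{Step 3: Moments.}
We have $|x|^2-d=2x\cdot y-|y|^2$. So for a unit vector $e$, the function $\tau\mapsto p_k(\tau e)$ is a polynomial of degree at most $k$, in which $\tau^k$ has the coefficient $2^k\int w(y)(e\cdot y)^kdy$. By Chebyshev's extremal property, this coefficient is at most $(2/\rho)^k\sup_{|\tau|\le\rho}|p_k(\tau e)|$ in modulus. Thus
\[
\Big|\int_\Omega w(y)(e\cdot y)^k\,dy\Big|\le C^{k+1}\eta^\vartheta .
\]
Summing the exponential series proves \eqref{eq:ucp}. Plancherel's theorem then gives $\|P_Nw\|_{L^2}\le(e^{CN}\eta)^\vartheta(e^{-N})^{1-\vartheta}$ with a larger $C$, and \eqref{eq:low} follows from Young's inequality.
\end{proof}

\subsection{Runge approximation}

We need the usual duality between unique continuation and approximation, cf.\ \cite{RS20}.

\begin{lemma}\label{lem:dual}
Suppose that zero is not a Dirichlet eigenvalue for $q\in L^p(\Omega)$. Let $v\in L^r(\Omega)$ and $A,\eta>0$ satisfy
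\[
\Big|\int_\Omega Fv\Big|\le A\|\Ds G_qF\|_{H^{-s}(W)}+\eta\|F\|_{L^{r'}}\qquad\text{for all }F\in L^{r'}(\Omega).
\]
Then there is $f\in\Ht(W)$ with $\|f\|_{H^s}\le A$ and $\|u_{q,f}-v\|_{L^r(\Omega)}\le\eta$.
\end{lemma}

\begin{proof}
Since $u_{q,f}=f-G_q(\Ds f|_\Omega)$, we have $\int_\Omega Fu_{q,f}=-\langle\Ds G_qF,f\rangle$. The right-hand side of the hypothesis is therefore the support function of the set
\[
\{u_{q,f}|_\Omega+g:\ \|f\|_{H^s}\le A,\ \|g\|_{L^r(\Omega)}\le\eta\},
\]
which is convex and weakly compact. By the Hahn--Banach theorem this set contains $v$.
\end{proof}

Because of their behaviour at $\partial\Omega$, solutions need not gain $2s$ derivatives over the source. The following substitute has the correct scaling.

\begin{lemma}\label{lem:high}
If $w\in\Ht(\Omega)$ and $\Ds w=F$ in $\Omega$ with $F\in L^{r'}(\Omega)$, then for all $N\ge1$
\[
\|w\|_{L^{r'}(\Omega)}\le2\|P_Nw\|_{L^{r'}(\Omega)}+CN^{-2s}\|F\|_{L^{r'}(\Omega)}.
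\]
\end{lemma}

\begin{proof}
For $\mu>0$ let $T_\mu:=\mu^{2s}G_{\mu^{2s}}$, the normalized resolvent. By the weak maximum principle it is a contraction on $L^\infty(\Omega)$, and by symmetry also on $L^1(\Omega)$. So $\|Q_NT_\mu\|_{L^1\to L^1}\le C$. The energy identity gives $\|T_\mu g\|_{\dot H^s}\le\mu^s\|g\|_{L^2}$, whence $\|Q_NT_\mu\|_{L^2\to L^2}\le(\mu/N)^s$. As $1<r'<2$, the Riesz--Thorin theorem shows that $\|Q_NT_\mu\|_{L^{r'}\to L^{r'}}\le\frac12$ for $\mu=cN$ with $c$ small. Since $w=T_\mu(w+\mu^{-2s}F)$, we obtain
\[
\|w\|_{L^{r'}(\Omega)}\le\|P_Nw\|_{L^{r'}(\Omega)}+\tfrac12\|w\|_{L^{r'}(\Omega)}+\tfrac12(cN)^{-2s}\|F\|_{L^{r'}(\Omega)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:runge}
For every $\eta>0$ there is $C_\eta>0$ with the following property. Let $q\in K$, $\lambda\ge1$, and let $v\in C_c^\infty(\Omega)$ satisfy $\|v\|_{L^r}\le1$ and $\|\Ds v\|_{L^r}\le\lambda^{2s}$. Then there is $f\in\Ht(W)$ with
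\[
\|f\|_{H^s}\le e^{C_\eta\lambda},\qquad\|u_{q,f}-v\|_{L^r(\Omega)}\le\eta .
\]
\end{proposition}

\begin{proof}
Let $\|F\|_{L^{r'}(\Omega)}=1$ and $w:=G_qF$. By \eqref{eq:unif}, the norms $\|w\|_{H^s}$, $\|w\|_{L^r}$ and $\|F-qw\|_{L^{r'}}$ are uniformly bounded. Lemma \ref{lem:high} and \eqref{eq:low} give
\begin{equation}\label{eq:wsmall}
\|w\|_{L^{r'}}\le Ce^{CN}\|\Ds w\|_{H^{-s}(W)}+CN^{-2s},\qquad N\geq1.
\end{equation}
For any $T>0$ we have
\[
\Big|\int_\Omega Fv\Big|=\Big|\int_\Omega w\,(\Ds v+qv)\Big|\le(\lambda^{2s}+T)\|w\|_{L^{r'}}+C\|q\mathbf 1_{\{|q|>T\}}\|_{L^p}.
\]
Since $K$ is compact in $L^p(\Omega)$, we can fix $T$ so that the last term is at most $\eta/2$ for all $q\in K$. Insert \eqref{eq:wsmall} with $N=A\lambda$, where $A\geq1$ is so large that $C(1+T)A^{-2s}\le\eta/2$. This gives
\[
\Big|\int_\Omega Fv\Big|\le e^{C_\eta\lambda}\|\Ds w\|_{H^{-s}(W)}+\eta,
\]
and Lemma \ref{lem:dual} applies.
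\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

We factor the function which norms $q_1-q_2$ in $L^p$, and approximate both factors by solutions. A fixed accuracy suffices for this.

\emph{Step 1: Factorization.}
Let $h:=(q_1-q_2)/\|q_1-q_2\|_{L^p(\Omega)}$ and $M:=\|h\|_{W^{\delta,p}(\Omega)}^{1/\delta}\ge1$. Using Stein's extension operator, extend $h$ to $\R^n$ so that $\|h\|_{L^p(\R^n)}\le C$ and $\|h\|_{W^{\delta,p}(\R^n)}\le CM^\delta$. Put
\[
\phi_1:=|h|^{p/r},\qquad\phi_2:=\sgn(h)|h|^{p/r}.
\]
As $2p/r=p-1$, we have $\|\phi_j\|_{L^r(\Omega)}=1$ and $\int_\Omega h\phi_1\phi_2=1$.

\emph{Step 2: Regularization at the scale $1/M$.}
Let $S_\ell:=\{x\in\Omega:\dist(x,\partial\Omega)\le\ell\}$. For small $\ell$, the layer $S_{4\ell}$ is covered by finitely many strips of thickness $C\ell$ along Lipschitz graphs. The Schwartz kernel $k_\mu$ of $P_\mu$ thus satisfies $\sup_y\int_{S_{4\ell}}|k_\mu(x-y)|\,dx\le C\mu\ell$. By Jensen's inequality, $\|P_\mu h\|_{L^p(S_{4\ell})}\le C(\mu\ell)^{1/p}$. Also, $\|\nabla P_\mu h\|_{L^p}\le C\mu$. Writing $h=P_\mu h+Q_\mu h$ and using \eqref{eq:jackson}, we find
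\[
\|h\|_{L^p(S_{4\ell})}+\sup_{|z|\le\ell}\|h(\cdot+z)-h\|_{L^p(\R^n)}\le C\big((\mu\ell)^{1/p}+\mu\ell+(M/\mu)^\delta\big).
\]
Take $\ell=\kappa^2/M$ and $\mu=M/\kappa$. The right-hand side then depends only on $\kappa$, and it tends to zero with $\kappa$. The Mazur maps $h\mapsto\phi_j$ are H\"older continuous from bounded subsets of $L^p$ to $L^r$. Hence we can fix $\kappa\in(0,1)$, independently of $q_1$ and $q_2$, such that
\begin{equation}\label{eq:phi}
2\|\phi_j\|_{L^r(S_{4\ell})}+\sup_{|z|\le\ell}\|\phi_j(\cdot+z)-\phi_j\|_{L^r(\R^n)}\le\tfrac1{10}.
\end{equation}
Let $\varrho_\ell$ be a standard mollifier supported in $B_\ell$, and put
\[
v_j:=\varrho_\ell*(\mathbf 1_{\Omega\setminus S_{2\ell}}\phi_j)\in C_c^\infty(\Omega).
\]
Then $\|v_j\|_{L^r}\le1$ and $\|\Ds v_j\|_{L^r}\le\|\Ds\varrho_\ell\|_{L^1}\le CM^{2s}$. On $\Omega\setminus S_{3\ell}$ we have $v_j=\varrho_\ell*\phi_j$, while $\|v_j\|_{L^r(S_{3\ell})}\le\|\phi_j\|_{L^r(S_{4\ell})}$. So \eqref{eq:phi} gives $\|v_j-\phi_j\|_{L^r(\Omega)}\le\frac1{10}$.

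\emph{Step 3: Conclusion.}
Proposition \ref{prop:runge} with $\eta=\frac1{10}$ provides $f_j$ with $\|f_j\|_{H^s}\le e^{CM}$ such that $u_j:=u_{q_j,f_j}$ satisfies $\|u_j-\phi_j\|_{L^r(\Omega)}\le\frac15$. By H\"older's inequality,
\[
\Big|\int_\Omega hu_1u_2\Big|\ge1-\frac25-\frac1{25}\ge\frac12 .
\]
Now \eqref{eq:aless} yields $\|q_1-q_2\|_{L^p}\le2e^{2CM}\|\Lambda_{q_1}-\Lambda_{q_2}\|_*$, which proves \eqref{eq:stab}. Finally, let $\varepsilon:=\|q_1-q_2\|_{L^p}$. By (K) we have $M\le C\varepsilon^{-1/\delta}$, and hence
\[
\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\ge\varepsilon\exp(-C\varepsilon^{-1/\delta})\ge\exp(-(C+\delta)\varepsilon^{-1/\delta}).
\]
This gives $\omega(t)\lesssim|\log t|^{-\delta}$. \qed

\section{Instability for rough metrics and potentials}\label{sec:rough}

In this section all functions are real. Write $D_R:=(-R,R)^n$ and $\cC_R:=D_R\times(0,R)$. After a translation we may assume that $\overline{D_{2\rho}}\subset\operatorname{int}\Omega'$. The norm $\|\bar q\|_{L^{n/(2s)}(D_{2\rho})}$ tends to zero with $\rho$. By the H\"older and trace inequalities we can thus fix $\rho$ so small that
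\begin{equation}\label{eq:coercive}
\cB_{\bar q}(V,V)\ge c\|V\|_\cH^2\qquad\text{whenever }\supp v\subset\overline{D_{2\rho}} .
\end{equation}

\subsection{A compression estimate}

The next result is a weighted counterpart of \cite[Theorem 1]{HMP26} with a Robin boundary condition.

\begin{proposition}\label{prop:compress}
For each $N\in\N$ there is a subspace $X_N\subset\Ht(W)$ with $\dim X_N\le CN^n$ such that
\[
\|u_{\bar q,f}\|_{L^r(D_{\rho/2})}\le Ce^{-cN}\|f\|_{H^s}\qquad\text{for all }f\in X_N^\perp .
\]
\end{proposition}

\begin{proof}
Let $\ell:=\rho/N$ and $R_j:=\rho+j\ell$ for $0\le j\le N$. Define quadratic forms on $\Ht(W)$ by
\[
I_j(f):=\int_{\cC_{R_j}}\wt|\nabla U_{\bar q,f}|^2 .
\]
By \eqref{eq:unif} we have $I_0(f)\le\dots\le I_N(f)\le C_1\|f\|_{H^s}^2$.

\emph{Step 1: One layer.}
For $1\le j\le N$, the layer $\cC_{R_j}\setminus\cC_{R_{j-1}}$ consists of at most $m$ cubes of the grid $\ell\Z^{n+1}$, where $m\le CN^n$ does not depend on $j$. Suppose that $U=U_{\bar q,f}$ has weighted mean zero on each of these cubes. This imposes at most $m$ linear conditions on $f$. Let $\zeta$ be a Lipschitz cut-off on $\R^{n+1}_+$ which equals one on $\cC_{R_{j-1}}$, vanishes outside $\cC_{R_j}$ and satisfies $|\nabla\zeta|\le C/\ell$. Since $\cB_{\bar q}(U,\zeta^2U)=0$, inequality \eqref{eq:coercive} gives
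\[
cI_{j-1}(f)\le\cB_{\bar q}(\zeta U,\zeta U)=c_s\int\wt U^2\,\tilde a\nabla\zeta\cdot\nabla\zeta\le\frac C{\ell^2}\int_{\cC_{R_j}\setminus\cC_{R_{j-1}}}\wt U^2 .
\]
On each cube we apply the Poincar\'e inequality $\int\wt U^2\le C\ell^2\int\wt|\nabla U|^2$, which holds since the weight is of class $A_2$ \cite{FKS82}. We obtain $I_{j-1}(f)\le C(I_j(f)-I_{j-1}(f))$. Hence there is $\vartheta\in(0,1)$, independent of $j$ and $N$, such that
\begin{equation}\label{eq:layer}
I_{j-1}\le\vartheta I_j\quad\text{on a subspace of codimension at most }m.
\end{equation}

\emph{Step 2: Determinants.}
Let $Y\subset\Ht(W)$ be any subspace of dimension $2m$ on which $I_0$ is positive definite. The eigenvalues of $I_{j-1}|_Y$ relative to $I_j|_Y$ lie in $(0,1]$. By \eqref{eq:layer} and the min-max principle, at least $m$ of them are at most $\vartheta$. Taking determinants in an orthonormal basis of $Y$ and multiplying over $j$, we get
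\[
\det(I_0|_Y)\le\vartheta^{mN}\det(I_N|_Y)\le\vartheta^{mN}C_1^{2m}.
\]
So $Y$ contains a unit vector with $I_0(f)\le C_1\vartheta^{N/2}$. Consequently, the spectral subspace of the form $I_0$ for the interval $(2C_1\vartheta^{N/2},\infty)$ has dimension less than $2m$.

Let $X_N$ be spanned by this subspace and the vector representing the functional $f\mapsto\int_{\cC_\rho}\wt U_{\bar q,f}$. Let $f\in X_N^\perp$. The trace inequality, applied after a cut-off, and the Poincar\'e inequality on $\cC_\rho$ give
\[
\|u_{\bar q,f}\|_{L^r(D_{\rho/2})}^2\le CI_0(f)\le C\vartheta^{N/2}\|f\|_{H^s}^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:rough}}

Given $N$, choose an integer $M\le CN^2$ with $M^n>(\dim X_N)^2$. Fix a non-zero $\beta\in C_c^\infty(D_{\rho/2})$. Let $Z$ be the span of $M^n$ translates of $\beta(M\,\cdot)$ with disjoint supports in $D_{\rho/2}$. By \eqref{eq:interp}, all $h\in Z$ satisfy $\|h\|_{W^{\delta,p}}\le C_2M^\delta\|h\|_{L^p}$. The sphere
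\[
\mathcal S:=\{h\in Z:\ \|h\|_{L^p}=r_0C_2^{-1}M^{-\delta}\}
\]
is therefore contained in $K_0$. By \eqref{eq:aless} and \eqref{eq:unif}, the odd map $h\mapsto T_h:=\Lambda_{\bar q+h}-\Lambda_{\bar q-h}$ is continuous on $\mathcal S$. The space of bilinear forms on $X_N$ has smaller dimension than $Z$. So the Borsuk--Ulam theorem provides $h\in\mathcal S$ with
\begin{equation}\label{eq:borsuk}
\langle T_hf,g\rangle=0\qquad\text{for all }f,g\in X_N .
\end{equation}
For $f\in X_N^\perp$ and arbitrary $g$, we compare both maps with $\Lambda_{\bar q}$. By \eqref{eq:aless}, \eqref{eq:unif} and Proposition \ref{prop:compress},
\[
|\langle T_hf,g\rangle|=\Big|\int_{D_{\rho/2}}h\,u_{\bar q,f}\,(u_{\bar q+h,g}+u_{\bar q-h,g})\Big|\le Ce^{-cN}\|f\|_{H^s}\|g\|_{H^s}.
\]
As $T_h$ is symmetric, this and \eqref{eq:borsuk} imply $\|T_h\|_*\le Ce^{-cN}$. The potentials $\bar q\pm h$ are at distance at least $c_2N^{-2\delta}$ in $L^p(\Omega)$. We conclude by taking the largest $N$ with $c_2N^{-2\delta}\ge\varepsilon$. \qed

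\section{A background potential which improves stability}\label{sec:counter}

Let $a=I$. Fix $\chi_0,\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi_0=1$ near $\Omega'$ and $\chi=1$ near $\supp\chi_0$. Let $\lambda_\Omega>0$ be the first Dirichlet eigenvalue of $\Ds$ in $\Omega$. Denote by $\mathcal Q$ the set of potentials supported in $\supp\chi_0$ with $\|q\|_{L^\infty}\le\lambda_\Omega/2$. Zero is not an eigenvalue for any of them, and \eqref{eq:unif} holds uniformly on $\mathcal Q$. We write $\osc_Ng:=\sup_{|x-y|\le1/N}|g(x)-g(y)|$.

\subsection{Increased resolution at a single scale}

We show that a suitable oscillating pattern in the potential makes frequencies up to $LN$ detectable from data of accuracy $e^{-C_0N}$. It is essential that $C_0$ does not depend on $L$.

\begin{proposition}\label{prop:scale}
There is $C_0>0$ such that for every $L\ge2$ there exists a Lipschitz function $b:\R^n\to[-1,1]$ with the following property. For every $\alpha>0$ there is $\eta>0$ such that, if $N\ge1/\eta$, $q_1,q_2\in\mathcal Q$, $\supp(q_1-q_2)\subset\Omega'$ and
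\[
\osc_N\big(q_j-\alpha\chi_0b(N\,\cdot)\big)\le\eta\quad(j=1,2),\qquad\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\le e^{-C_0N}\|q_1-q_2\|_{L^p},
\]
then $\|P_{LN}(q_1-q_2)\|_{L^p}\le\frac12\|q_1-q_2\|_{L^p}$.
\end{proposition}

\begin{proof}
Choose a finite set $\Sigma=\{\pm e_1,\dots,\pm e_J\}$ in the annulus $\{3<|\lambda|<2L\}$ with two properties: the vectors $e_i$ are linearly independent over $\Z$, and each ball of radius $\frac1{10}$ contained in the annulus contains at least four points of $\Sigma$. A generic perturbation of a fine net will do. Put
\[
b(x):=\frac1{2J}\sum_{\lambda\in\Sigma}e^{i\lambda\cdot x}.
\]
Fix $\alpha>0$. Consider any sequence of triples $(N,q_1,q_2)$ with $q_1\neq q_2$ which satisfy the hypotheses with $\eta\to0$. We suppress its index and set $h:=(q_1-q_2)/\|q_1-q_2\|_{L^p}$. It suffices to show that $\|P_{LN}h\|_{L^p}\to0$. The constant $C_0$ is fixed in Step 1, which uses neither $b$ nor $\alpha$.

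\emph{Step 1: Approximate solutions.}
The operator $E:=(-\Delta)^{-s}Q_N$ is convolution with $N^{n-2s}k(N\,\cdot)$, where $k\in L^1$ is smooth away from zero and decays rapidly at infinity with all derivatives. In particular, $\|E\|_{L^m\to L^m}\le CN^{-2s}$ for $1\le m\le\infty$.

Let $\phi_1,\phi_2$ have spectrum in $B_{4N}$, with $\|\phi_1\|_{L^\infty}\le1$ and $\|\phi_2\|_{L^{p'}}\le1$. For large $N$ we solve
\[
z_j=\phi_j-E(q_jz_j)
\]
by a Neumann series. By Bernstein's inequality, $\|\phi_j\|_{W^{1,\infty}}$ and $\|z_j\|_{L^\infty}$ grow at most polynomially in $N$. The function
\[
v_j:=\chi z_j=\chi\phi_j-E(q_jz_j)+(1-\chi)E(q_jz_j)
\]
lies in $\Ht(\Omega)$. Since $q_jv_j=q_jz_j$, it satisfies $(\Ds+q_j)v_j=F_1+F_2$, where
\[
F_1:=\Ds\big((P_N\chi)\phi_j\big)+P_N(q_jz_j),\qquad F_2:=\Ds\big((Q_N\chi)\phi_j+(1-\chi)E(q_jz_j)\big).
\]
Here $F_1$ has spectrum in $B_{6N}$ and polynomially bounded $L^2$ norm. Moreover $\|F_2\|_{H^{-s}}=O(N^{-\infty})$, because $\chi$ is smooth and the supports of $1-\chi$ and $q_j$ are separated. For $F\in L^{r'}(\Omega)$ and $w=G_{q_j}F$, estimate \eqref{eq:low} gives
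\[
\Big|\int_\Omega Fv_j\Big|=|\langle P_{6N}w,F_1\rangle+\langle w,F_2\rangle|\le e^{C_1N}\|\Ds w\|_{H^{-s}(W)}+O(N^{-\infty})\|F\|_{L^{r'}},
\]
with constants that are uniform on $\mathcal Q$. By Lemma \ref{lem:dual} there are $f_j$ with $\|f_j\|_{H^s}\le e^{C_1N}$ and $\|u_{q_j,f_j}-v_j\|_{L^r(\Omega)}=O(N^{-\infty})$.

Set $C_0:=2C_1+1$. Then \eqref{eq:aless} shows that $\int hz_1z_2=O(N^{-\infty})$. Expanding $z_1$ in $L^\infty$ and $z_2$ in $L^{p'}$, we obtain, uniformly in $\phi_1$ and $\phi_2$,
\begin{equation}\label{eq:born}
\int h\,\big(\phi_1\phi_2-\phi_2E(q_1\phi_1)-\phi_1E(q_2\phi_2)\big)=O(N^{-4s}).
\end{equation}

\emph{Step 2: The contribution of the pattern.}
Let $|\xi|<\frac12$, and let $\varphi$ have spectrum in $B_{N/2}$ with $\|\varphi\|_{L^{p'}}\le1$. Take $\phi_1=e^{iN\xi\cdot x}$ and $\phi_2=e^{-iN\xi\cdot x}\varphi$. Then $E\phi_j=0$. So, with $g_j:=q_j-\alpha\chi_0b(N\,\cdot)$,
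\[
E(g_j\phi_j)(x)=N^{n-2s}\int k(N(x-y))\,(g_j(y)-g_j(x))\,\phi_j(y)\,dy .
\]
Since $|g_j(y)-g_j(x)|\le\eta(1+N|x-y|)$, this is $o(N^{-2s})$ in $L^\infty$ for $j=1$ and in $L^{p'}$ for $j=2$. On $\Omega'$ we may replace $\chi_0$ by $1$ in $E(\chi_0b(N\,\cdot)\phi_j)$, at the cost of $O(N^{-\infty})$. For $\lambda\in\Sigma$, the spectrum of $e^{iN\lambda\cdot x}\phi_j$ lies outside $B_{2N}$, where $E$ has the symbol $|\cdot|^{-2s}$. After multiplication by $N^{2s}$, \eqref{eq:born} becomes
\begin{equation}\label{eq:model}
N^{2s}\int h\varphi-\frac\alpha{2J}\sum_{\lambda\in\Sigma}\int h\,e^{iN\lambda\cdot x}\,m_\lambda(\xi,D/N)\varphi=o(1),
\end{equation}
uniformly in $\varphi$, where
\[
m_\lambda(\xi,\zeta):=|\lambda+\xi|^{-2s}+|\lambda+\zeta-\xi|^{-2s}.
\]
Here and below, multipliers $m(D/N)$ act on functions with spectrum in $N$ times a fixed ball, near whose closure $m$ is smooth. On such functions they are bounded in $L^{p'}$, uniformly in $N$.

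\emph{Step 3: Choice of a frequency.}
Call $\mu\in\R^n$ \emph{good} if for some $\rho>0$ we have $\int h\varphi\to0$, uniformly over all $\varphi$ with $\|\varphi\|_{L^{p'}}\le1$ and spectrum in $NB_\rho(\mu)$. The good points form an open set. This set contains $B_4$, by \eqref{eq:born} with $\phi_1=1$. If all points of $\overline{B_{2L}}$ are good, then duality and a finite partition of unity in frequency give $\|P_{LN}h\|_{L^p}\to0$, as required.

Suppose this is not the case, and let $\mu$ be a point of minimal length which is not good. Then $4\le|\mu|\le2L$. The ball of radius $\frac1{10}$ around $\mu-\frac{\mu}{5|\mu|}$ contains four points of $\Sigma$. By linear independence over $\Z$, there is at most one way, up to order, of writing $\mu$ as a sum of three elements of $\Sigma$ no two of which cancel. Choose $\lambda_0$ among the four points so that it does not occur in such a sum, and put
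\[
\zeta_0:=\mu-\lambda_0,\qquad\Sigma':=\Sigma\setminus\{-\mu\}.
\]
Then $|\zeta_0|<\frac12$ and $|\lambda_0|<|\mu|$. In particular $\lambda_0\in\Sigma'$. We claim that
\begin{equation}\label{eq:nonres}
\lambda+\lambda'+\zeta_0\ne0\qquad\text{for all }\lambda,\lambda'\in\Sigma'.
\end{equation}
Otherwise $\mu=\lambda_0-\lambda-\lambda'$. Two of these summands must cancel, by the choice of $\lambda_0$. So $\mu\in\{\lambda_0,-\lambda,-\lambda'\}$, which is impossible.

\emph{Step 4: Separation of the terms.}
The functions $1$ and $m_\lambda(\cdot,\zeta_0)$, $\lambda\in\Sigma'$, are real analytic on the complement of a finite set, which is connected as $n\ge2$. By \eqref{eq:nonres}, the only one of them which is unbounded near $-\lambda$ is $m_\lambda(\cdot,\zeta_0)$. They are therefore linearly independent on $B_{1/2}$. Choose $|\Sigma'|+1$ points $\xi_l\in B_{1/2}$ at which their matrix of values is invertible. The matrix stays invertible when $\zeta_0$ is replaced by a nearby $\zeta$. We thus obtain smooth functions $c_l$ near $\zeta_0$ with
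\[
\sum_lc_l(\zeta)=0,\qquad\sum_lc_l(\zeta)m_\lambda(\xi_l,\zeta)=\begin{cases}1,&\lambda=\lambda_0,\\0,&\lambda\in\Sigma'\setminus\{\lambda_0\}.\end{cases}
\]
Let $\|\varphi\|_{L^{p'}}\le1$ with spectrum in $NB_\rho(\zeta_0)$, where $\rho$ is small. Apply \eqref{eq:model} to $\xi_l$ and $c_l(D/N)\varphi$, and sum over $l$. If $-\mu\in\Sigma$, the terms with $\lambda=-\mu$ test $h$ against functions with spectrum in $NB_\rho(-\lambda_0)$. They tend to zero, because $-\lambda_0$ is good by the minimality of $|\mu|$. What remains is
\[
\int h\,e^{iN\lambda_0\cdot x}\varphi=o(1),
\]
uniformly in $\varphi$. Hence $\mu=\lambda_0+\zeta_0$ is good, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

Since $\delta>n/p$, the set $K_0$ is uniformly equicontinuous on $\R^n$. Fix $r_0$ so small that its elements are bounded by $\lambda_\Omega/4$. For $k\ge2$ let $b_k$ be the function of Proposition \ref{prop:scale} for $L=k$. We choose $\alpha_k,\eta_k,N_k$ inductively. First set
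\[
\alpha_k:=2^{-k-2}\min\{\lambda_\Omega,\eta_2,\dots,\eta_{k-1}\}.
\]
Then let $\eta_k$ be the number given by the proposition for $L=k$ and $\alpha=\alpha_k$. Finally take $N_k\ge\max\{k,1/\eta_k\}$ so large that
\[
\osc_{N_k}\Big(g+\chi_0\sum_{2\le j<k}\alpha_jb_j(N_j\,\cdot)\Big)\le\frac{\eta_k}2\qquad\text{for all }g\in K_0 .
\]
Define
\[
\bar q:=\chi_0\sum_{k\ge2}\alpha_kb_k(N_k\,\cdot)\in C_c(\Omega).
\]
Then $K=\bar q+K_0\subset\mathcal Q$, so (Aq) holds. As $\sum_{j>k}\alpha_j\le\eta_k/4$, every $q\in K$ satisfies $\osc_{N_k}(q-\alpha_k\chi_0b_k(N_k\,\cdot))\le\eta_k$.

Let $t_k:=e^{-(C_0+1)N_k}$, and let $q_1,q_2\in K$ satisfy $\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\le t_k$. Either $\|q_1-q_2\|_{L^p}\le e^{-N_k}$, or Proposition \ref{prop:scale} applies. In the second case, \eqref{eq:jackson} gives
\[
\|q_1-q_2\|_{L^p}\le2\|Q_{kN_k}(q_1-q_2)\|_{L^p}\le C(kN_k)^{-\delta}.
\]
Since $N_k\ge k$, the final bound holds in the first case too. Thus $\omega(t_k)\le Ck^{-\delta}|\log t_k|^{-\delta}$ with $C$ independent of $k$. \qed

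\section{The conductivity equation and single measurements}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the fractional Liouville reduction of \cite{C20}, in the form given in \cite[Section 5]{BCR24}. Put
\[
\mathcal Tq:=\gamma^{-1}q-\gamma^{-1/2}\Ds(\gamma^{1/2}-1).
\]
Then $u$ solves the conductivity equation with potential $q$ if and only if $(\Ds+\mathcal Tq)(\gamma^{1/2}u)=0$ in $\Omega$. Moreover, since $\gamma=1$ on $W$,
\[
\Lambda_{\gamma,q_1}-\Lambda_{\gamma,q_2}=\Lambda_{\mathcal Tq_1}-\Lambda_{\mathcal Tq_2},
\]
where the right-hand side refers to $a=I$. The second term in $\mathcal Tq$ is smooth. Multiplication by $\gamma^{-1}$ is an automorphism of $L^p(\Omega)$, $W^{\delta,p}(\Omega)$, $W^{\delta,p}(B)$ and $W_0^{\delta,p}(\Omega')$. Hence $\mathcal TK$ satisfies (K) and (Aq), with background $\mathcal T\bar q$ and a possibly smaller $r_0$, and $\mathcal T\bar q$ inherits the local regularity of $\bar q$. This proves (i). Part (ii) follows from
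\[
\|(\Lambda_{q_1}-\Lambda_{q_2})f\|_{H^{-s}(W)}\le\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\|f\|_{H^s}.\qedhere
\]
\end{proof}

\begin{thebibliography}{CRTZ22}

\bibitem[APS16]{APS16} R. Alaifari, L. B. Pierce, S. Steinerberger, \emph{Lower bounds for the truncated Hilbert transform}, Rev. Mat. Iberoam. 32 (2016), 23--56.

\bibitem[BCR24]{BCR24} H. Baers, G. Covi, A. R\"uland, \emph{On instability properties of the fractional Calder\'on problem}, arXiv:2405.08381.

\bibitem[BR26]{BR26} H. Baers, A. R\"uland, \emph{On the transfer of stability from the local to the fractional anisotropic Calder\'on problem with exterior measurements}, arXiv:2604.10749.

\bibitem[CS07]{CS07} L. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem[Cov20]{C20} G. Covi, \emph{Inverse problems for a fractional conductivity equation}, Nonlinear Anal. 193 (2020).

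\bibitem[CRTZ22]{CRTZ22} G. Covi, J. Railo, T. Tyni, P. Zimmermann, \emph{Stability estimates for the inverse fractional conductivity problem}, arXiv:2210.01875.

\bibitem[DHM89]{DHM89} R. DeVore, R. Howard, C. Micchelli, \emph{Optimal nonlinear approximation}, Manuscripta Math. 63 (1989), 469--478.

\bibitem[DR03]{DCR03} M. Di Cristo, L. Rondi, \emph{Examples of exponential instability for inverse inclusion and scattering problems}, Inverse Problems 19 (2003), 685--701.

\bibitem[FKS82]{FKS82} E. Fabes, C. Kenig, R. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982), 77--116.

\bibitem[GR20]{GFR20} M. \'A. Garc\'ia-Ferrero, A. R\"uland, \emph{On two methods for quantitative unique continuation results for some nonlocal operators}, arXiv:2003.06402.

\bibitem[GSU20]{GSU20} T. Ghosh, M. Salo, G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020), 455--475.

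\bibitem[Gus00]{G00} M. G. L. Gustafsson, \emph{Surpassing the lateral resolution limit by a factor of two using structured illumination microscopy}, J. Microscopy 198 (2000), 82--87.

\bibitem[HMP26]{HMP26} M. Hauck, C. Ma, D. Peterseim, \emph{Local approximation of $A$-harmonic functions and the super-localization conjecture}, arXiv:2610.25230.

\bibitem[Hun86]{H86} W. Hunziker, \emph{Distortion analyticity and molecular resonance curves}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986), 339--358.

\bibitem[KRS21]{KRS21} H. Koch, A. R\"uland, M. Salo, \emph{On instability mechanisms for inverse problems}, Ars Inven. Anal. (2021), arXiv:2012.01855.

\bibitem[LW00]{LW00} P. Li, J. Wang, \emph{Counting dimensions of $L$-harmonic functions}, Ann. of Math. 152 (2000), 645--658.

\bibitem[LTS26]{LTS26} T. Liimatainen, W. Trad, M. Salo, \emph{Improved stability of low Fourier modes in inverse problems for potentials}, arXiv:2608.20673.

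\bibitem[Man01]{M01} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems 17 (2001), 1435--1444.

\bibitem[R\"ul17]{R17} A. R\"uland, \emph{Quantitative invertibility and approximation for the truncated Hilbert and Riesz transforms}, arXiv:1708.04285.

\bibitem[R\"ul21]{R21} A. R\"uland, \emph{On single measurement stability for the fractional Calder\'on problem}, SIAM J. Math. Anal. 53 (2021), arXiv:2007.13624.

\bibitem[RS18]{RS18} A. R\"uland, M. Salo, \emph{Exponential instability in the fractional Calder\'on problem}, Inverse Problems 34 (2018), 045003.

\bibitem[RS20]{RS20} A. R\"uland, M. Salo, \emph{The fractional Calder\'on problem: low regularity and stability}, Nonlinear Anal. 193 (2020), arXiv:1708.06294.

\bibitem[SJ26]{SJ26} L. Sarieddine, R. Jimenez, \emph{Singular value counts and metric entropy in Calder\'on's inverse conductivity problem}, arXiv:2611.37652.

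\bibitem[ST10]{ST10} P. R. Stinga, J. L. Torrea, \emph{Extension problem and Harnack's inequality for some fractional operators}, Comm. Partial Differential Equations 35 (2010), 2092--2122.

\end{thebibliography}

\end{document}
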